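# Self-Dual Non-Abelian Tensor Multiplets with Arbitrary $N$ in $D=2+2$ Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct self-dual non-Abelian tensor multiplets in $D=2+2$ with $N$-extended supersymmetry, for every $N$ and every representation of the gauge group. The system of Nishino and Rajpoot is the case $N=1$, and its three duality relations are kept unchanged. We give the field equations and supersymmetry transformations of the tensor sector in closed form, and prove their equivalence to constraints in superspace. We also prove that the higher-spin equations put no restriction on the lower-spin fields. The multiplet has $2^N+2^N$ states per gauge index, which is the smallest number possible. The full four-dimensional system has a Lax representation, from which we obtain the general local solution of the tensor sector. For $N=2$ and a symplectic representation there is a Lorentz-covariant supersymmetric action, in which a vector field of the multiplet itself imposes the tensor-scalar duality.

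## 1. Introduction

Vector-tensor hierarchies [1][2] have made it possible to give non-Abelian charges to 2-form fields. In four dimensions such systems have been supersymmetrized with $N=1$, both in components [3] and with prepotentials [4]. In six dimensions, self-dual non-Abelian tensors have a twistor description [5].

In $D=2+2$, Nishino and Rajpoot [6] combined this mechanism with self-duality. Their $N=1$ system consists of a Yang-Mills (YM) multiplet $(A_\mu,\lambda)$, a tensor multiplet $(B_{\mu\nu},\chi,\varphi)$ and a compensator multiplet $(C_\mu,\rho)$. Its field strengths are¹⁾

$$F_{\mu\nu}\equiv[D_\mu,D_\nu]\,,\quad H_{\mu\nu}\equiv2D_{[\mu}C_{\nu]}+mB_{\mu\nu}\,,\quad G_{\mu\nu\rho}\equiv3D_{[\mu}B_{\nu\rho]}+3m^{-1}F_{[\mu\nu}C_{\rho]}\,. \tag{1.1}$$

They obey the Bianchi identity

$$3D_{[\mu}H_{\nu\rho]}\equiv m\,G_{\mu\nu\rho}\,, \tag{1.2}$$

and are subject to the dualities

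$$F_{\mu\nu}\doteq\tfrac12\epsilon_{\mu\nu}{}^{\rho\sigma}F_{\rho\sigma}\,,\qquad H_{\mu\nu}\doteq\tfrac12\epsilon_{\mu\nu}{}^{\rho\sigma}H_{\rho\sigma}\,, \tag{1.3a}$$

$$G_{\mu\nu\rho}\doteq-\epsilon_{\mu\nu\rho}{}^{\sigma}D_\sigma\varphi\,. \tag{1.3b}$$

For pure self-dual Yang-Mills (SDYM) theory, extended supersymmetry is well understood. The cases $N\le4$ were given in [7][8], and Devchand and Ogievetsky [9] reached arbitrary $N$. For the non-Abelian system (1.3), we know of no extension beyond $N=1$.

There are three difficulties. First, the compensator and the tensor must be extended together, since (1.2) ties them to each other. Second, large $N$ brings in charged fields of high spin. Their equations are overdetermined, and could force the tensor field to vanish. Third, the ordinary kinetic terms degenerate under (1.3), so that [6] has no action from which to start.

Our starting point is that $H$ and $\varphi$ form a bi-spinor, and that (1.3b) is a Weyl equation on only *one* of its two indices. The other index is a spectator, on which supersymmetry need not act. This leads to the following results, for any $N\ge1$ and any solution of the $N$-extended SDYM equations.

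(I) The dualities (1.3), together with (2.7) below, have $N$-extended supersymmetry with the rules (2.9). The solutions of this system correspond one-to-one to those of the superspace constraints (3.2).

(II) There are no hidden constraints. In an analytic background, every local analytic solution of the equations up to a given level extends to a solution of the whole system.

(III) The system has a Lax representation. The general local analytic solution of the tensor sector is the contour integral (6.3).

(IV) The multiplet has $2^N+2^N$ states per gauge index. No $N$-extended multiplet without central charges that contains the tensor system is smaller.

(V) For $N=2$ and a symplectic representation, the tensor sector has a covariant supersymmetric action with no additional fields.

Several of our tools are borrowed. The YM sector is that of [9], and our constraints are modelled on its Bianchi identities. Combining a scalar and a self-dual 2-form into a bi-spinor is familiar from instanton deformation theory [10]. In supertwistor language [11], each value of the spectator index gives a superfield of weight $-1$. For $N=1,2$ such superfields, with the opposite statistics, describe ordinary chiral multiplets and hypermultiplets [12]. Our recursion in $\theta$ follows the idea of [13][9], and our contour integral follows Penrose and Ward [14].

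Section 2 states the component results, and section 3 derives them in superspace. Section 4 proves the converse, which completes (I). Sections 5 through 8 prove (II) through (V), and section 9 contains concluding remarks.

¹⁾ The gauge coupling is absorbed into $D_\mu=\partial_\mu+A_\mu$. The fields $B,C,\varphi$ lie in any finite-dimensional representation $R$, on which Lie-algebra-valued fields act from the left, and $m\neq0$ is a constant. In [6], $R$ is the adjoint and $m=g$. The symbol $\doteq$ marks field equations.

## 2. Component Formulation

We take $ds^2=2dz\,dx+2dy\,dt$ and $\epsilon^{zxyt}=+1$, as in [6], and introduce real two-component spinor indices by

$$(D_{1\dot1},\,D_{1\dot2},\,D_{2\dot1},\,D_{2\dot2})\equiv(D_x,\,D_t,\,-D_y,\,D_z)\,. \tag{2.1}$$

We set $\epsilon_{12}=\epsilon^{12}=1$ for both kinds of index, and $\pi_\beta\equiv\pi^\alpha\epsilon_{\alpha\beta}$. We abbreviate $X\wedge Y\equiv\epsilon^{\dot\alpha\dot\beta}X_{\dot\alpha}Y_{\dot\beta}$, so that $D_\alpha\wedge Y$ means $\epsilon^{\dot\alpha\dot\beta}D_{\alpha\dot\alpha}Y_{\dot\beta}$.

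Eq. (1.3a) says that $F_{\alpha\dot\alpha,\beta\dot\beta}=\epsilon_{\alpha\beta}F_{\dot\alpha\dot\beta}$ and $H_{\alpha\dot\alpha,\beta\dot\beta}=\epsilon_{\alpha\beta}H_{\dot\alpha\dot\beta}$. With $\Box\equiv\frac12D^\mu D_\mu$, it follows that

$$D_\alpha\wedge D_\beta=\epsilon_{\alpha\beta}\Box\,,\qquad \epsilon^{\alpha\beta}D_{\alpha\dot\alpha}D_{\beta\dot\beta}=F_{\dot\alpha\dot\beta}+\epsilon_{\dot\alpha\dot\beta}\Box\,. \tag{2.2}$$

Now define

$$\Phi_{\dot\beta\dot\gamma}\equiv H_{\dot\beta\dot\gamma}+m\,\epsilon_{\dot\beta\dot\gamma}\,\varphi\,,\qquad Z_{\alpha\dot\gamma}\equiv\epsilon^{\dot\alpha\dot\beta}D_{\alpha\dot\alpha}\Phi_{\dot\beta\dot\gamma}\,. \tag{2.3}$$

Here $H_{\dot1\dot1}=H_{yx}$, $H_{\dot2\dot2}=H_{tz}$ and $H_{\dot1\dot2}=H_{xz}=H_{yt}$, while $H_{xt}=H_{yz}=0$. Then (1.2) gives

$$\begin{aligned}Z_{1\dot1}&=-m(G_{xty}+D_x\varphi)\,,&\qquad Z_{1\dot2}&=m(G_{xtz}-D_t\varphi)\,,\\ Z_{2\dot1}&=+m(G_{yzx}+D_y\varphi)\,,& Z_{2\dot2}&=m(G_{yzt}-D_z\varphi)\,.\end{aligned} \tag{2.4}$$

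These are the four components of (1.3b). Hence the duality is exactly $Z_{\alpha\dot\gamma}\doteq0$. The index $\dot\gamma$ is the spectator, and we suppress it unless it is needed.

To list the superpartners we use an auxiliary commuting spinor $\pi^\alpha$ and anticommuting variables $\eta^i$ $(i=1,\dots,N)$. We write $\partial_\alpha\equiv\partial/\partial\pi^\alpha$ and $\partial_k\equiv\partial/\partial\eta^k$. The component fields are the coefficients of the following Grassmann-even polynomials, and we call the degree in $\eta$ the *level*.

| Sector | Field | Level | Degree in $\pi$ |
|---|---|---|---|
| YM | $A_{\alpha\dot\alpha}$ | $0$ | $0$ |
| YM | $\lambda_{\dot\alpha}=\eta^i\lambda_{i\dot\alpha}$ | $1$ | $0$ |
| YM | $w^{(n)}$ | $2\le n\le N$ | $n-2$ |
| Tensor | $\Phi_{\dot\beta\dot\gamma}$ | $0$ | $0$ |
| Tensor | $r^{(1)}_{\dot\gamma}=\rho_{\dot\gamma}=\eta^i\rho_{i\dot\gamma}$ | $1$ | $0$ |
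| Tensor | $r^{(n)}_{\dot\gamma}$ | $2\le n\le N$ | $n-1$ |

We also define

$$\Lambda^{(1)}_{\dot\beta}\equiv\lambda_{\dot\beta}\,,\qquad\Lambda^{(p)}_{\dot\beta}\equiv\pi^\alpha D_{\alpha\dot\beta}w^{(p)}\quad(p\ge2)\,, \tag{2.5}$$

$$P^{(0)}_{\dot\beta}\equiv\Phi_{\dot\beta}\,,\qquad P^{(q)}_{\dot\beta}\equiv\pi^\alpha D_{\alpha\dot\beta}r^{(q)}\quad(q\ge1)\,. \tag{2.6}$$

Symbols outside their stated ranges are zero.

The complete field equations of the tensor sector are

$$D_\alpha\wedge\Phi\doteq0\,, \tag{2.7a}$$

$$\Box\rho_i\doteq\lambda_i\wedge\Phi\,, \tag{2.7b}$$

$$\epsilon^{\alpha\beta}D_{\alpha\dot\beta}\,\partial_\beta r^{(n)}\doteq J^{(n)}_{\dot\beta}\equiv\sum_{p+q=n}\Big[\,q\,\Lambda^{(p)}_{\dot\beta}\,r^{(q)}-(p-1)\,w^{(p)}P^{(q)}_{\dot\beta}\Big]\qquad(2\le n\le N)\,. \tag{2.7c}$$

The YM multiplet is any solution of the system of [9]. In our notation it has a self-dual $F$ and satisfies

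$$D_\alpha\wedge\lambda\doteq0\,,\quad\Box w^{(2)}\doteq[\lambda_{\dot1},\lambda_{\dot2}]\,,\quad\epsilon^{\alpha\beta}D_{\alpha\dot\beta}\partial_\beta w^{(n)}\doteq\sum_{p+q=n}(q-1)\big[\Lambda^{(p)}_{\dot\beta},w^{(q)}\big]\quad(n\ge3)\,. \tag{2.8}$$

The supersymmetry parameters are $\zeta^{\alpha i}$ and $\bar\zeta_i^{\dot\alpha}$, normalized by $\delta A_{\beta\dot\beta}=\zeta_\beta^i\lambda_{i\dot\beta}$. The tensor sector transforms as

$$\delta\Phi_{\dot\beta}=\zeta^{\alpha i}D_{\alpha\dot\beta}\rho_i\,, \tag{2.9a}$$

$$\delta r^{(n)}=\eta^i\bar\zeta_i^{\dot\alpha}P^{(n-1)}_{\dot\alpha}+\frac1n\,\zeta^{\alpha k}\Big\{\partial_\alpha\partial_kr^{(n+1)}+\pi_\alpha\!\!\sum_{p+q=n+1}\!\!\big[(p-1)\,w^{(p)}\partial_kr^{(q)}-q\,(\partial_kw^{(p)})\,r^{(q)}\big]\Big\}\,. \tag{2.9b}$$

These expressions are exact, with no higher-order terms omitted.

Three remarks connect them with [6]. First, define $\chi_{\alpha i}$ by (2.10a) below. By (2.2), eq. (2.7b) is then equivalent to (2.10b):

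$$\epsilon^{\dot\alpha\dot\gamma}D_{\alpha\dot\alpha}\rho_{i\dot\gamma}=2m\,\chi_{\alpha i}\,, \tag{2.10a}$$

$$2m\,\epsilon^{\alpha\beta}D_{\alpha\dot\beta}\chi_{\beta i}\doteq\epsilon^{\dot\alpha\dot\gamma}\big(F_{\dot\beta\dot\alpha}\rho_{i\dot\gamma}-\lambda_{i\dot\alpha}H_{\dot\gamma\dot\beta}\big)+m\,\lambda_{i\dot\beta}\,\varphi\,. \tag{2.10b}$$

For $N=1$ these are, in two-component form, the fermionic equations (2.3b) and (2.3c) of [6].

Second, (2.9a) is induced by the following rules for the potentials:

$$\begin{aligned}&\delta\varphi=\zeta^{\alpha i}\chi_{\alpha i}\,,\qquad\delta C_{\beta\dot\beta}=\zeta^i_\beta\,\rho_{i\dot\beta}\,,\\ &\delta B_{\beta\dot\beta,\gamma\dot\gamma}=-\epsilon_{\dot\beta\dot\gamma}\big(\zeta^i_\beta\chi_{\gamma i}+\zeta^i_\gamma\chi_{\beta i}\big)-m^{-1}\big(\delta A_{\beta\dot\beta}\,C_{\gamma\dot\gamma}-\delta A_{\gamma\dot\gamma}\,C_{\beta\dot\beta}\big)\,.\end{aligned} \tag{2.11}$$

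Indeed, the $\chi$-terms cancel the anti-self-dual part of $2D_{[\mu}\delta C_{\nu]}$, and the remaining part is the symmetric part of (2.9a). The field strength $H$ determines $(B,C)$ up to the gauge transformation $\delta B_{\mu\nu}=2D_{[\mu}\beta_{\nu]}$, $\delta C_\mu=-m\beta_\mu$. Closure of the algebra on $H$ therefore implies its closure on $(B,C)$, up to this transformation.

Third, for $n\ge2$ one may write $r^{(n)}_{\dot\gamma}=\pi^\alpha D_{\alpha\dot\gamma}\sigma^{(n)}+mV^{(n)}_{\dot\gamma}$ with Stueckelberg fields $\sigma^{(n)}$. The compensator multiplet $(C,\rho_i,\sigma^{(n)})$ then has the same content as the YM multiplet, and the tensor multiplet is $(B,\varphi,\chi_i,V^{(n)})$. For $N=2$ the latter is a chiral half of the vector-tensor multiplet [15]. We work with the invariant combinations $\Phi$ and $r^{(n)}$.

## 3. Superspace Re-Formulation

We use chiral superspace with coordinates $z^{\alpha A}=(x^{\alpha\dot\alpha},\theta^{\alpha i})$, where $A=(\dot\alpha,i)$. The YM constraints are

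$$[\nabla_{\alpha\dot\alpha},\nabla_{\beta\dot\beta}]=\epsilon_{\alpha\beta}F_{\dot\alpha\dot\beta}\,,\quad[\nabla_{\alpha i},\nabla_{\beta\dot\beta}]=\epsilon_{\alpha\beta}\lambda_{i\dot\beta}\,,\quad\{\nabla_{\alpha i},\nabla_{\beta j}\}=\epsilon_{\alpha\beta}W_{ij}\,. \tag{3.1}$$

It is shown in [9] that, for every $N$, these constraints are equivalent to the component equations of $N$-extended SDYM theory. By a *background* we mean any solution of (3.1). The Jacobi identities give $\nabla_\alpha\wedge\lambda_j=0$ and $\nabla_{\alpha i}\lambda_{j\dot\beta}=\nabla_{\alpha\dot\beta}W_{ij}$.

For the tensor sector we introduce superfields $\Phi_A=(\Phi_{\dot\alpha},\rho_i)$, each carrying the spectator index. We impose $\nabla_{\alpha A}\Phi_B-(-1)^{AB}\nabla_{\alpha B}\Phi_A\doteq0$, that is,

$$Z_\alpha\equiv\nabla_\alpha\wedge\Phi\doteq0\,, \tag{3.2a}$$

$$Y_{\alpha i\dot\beta}\equiv\nabla_{\alpha i}\Phi_{\dot\beta}-\nabla_{\alpha\dot\beta}\rho_i\doteq0\,, \tag{3.2b}$$

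$$\nabla_{\alpha i}\rho_j+\nabla_{\alpha j}\rho_i\doteq0\,. \tag{3.2c}$$

Supersymmetry is now manifest. The $\zeta$-transformation is a translation of $\theta$. Combined with a gauge transformation, it acts on covariant superfields as $\zeta^{\alpha i}\nabla_{\alpha i}$. The $\bar\zeta$-transformation is $\delta x^{\alpha\dot\alpha}=\theta^{\alpha i}\bar\zeta_i^{\dot\alpha}$. This is a linear map on the index $A$ alone, under which (3.1) and (3.2) are tensor equations. At $\theta=0$ only the rotation of indices survives:

$$\bar\delta\nabla_{\alpha i}=\bar\zeta_i^{\dot\alpha}\nabla_{\alpha\dot\alpha}\,,\quad\bar\delta\nabla_{\alpha\dot\alpha}=0\,,\quad\bar\delta\rho_i=\bar\zeta_i^{\dot\alpha}\Phi_{\dot\alpha}\,,\quad\bar\delta\Phi_{\dot\alpha}=0\,. \tag{3.3}$$

These coordinate transformations generate the $N$-extended supertranslations, which form an ideal of the super-Poincaré algebra. It is therefore consistent to let only the Lorentz group act on the spectator index.

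To extract components, put $\Delta_\alpha\equiv\eta^i\nabla_{\alpha i}$, $\Delta\equiv\pi^\alpha\Delta_\alpha$ and $W\equiv\eta^j\eta^iW_{ij}$. Then

$$[\Delta_\alpha,\Delta_\beta]=\epsilon_{\alpha\beta}W\,,\qquad[\Delta_\alpha,\nabla_{\beta\dot\beta}]=\epsilon_{\alpha\beta}\lambda_{\dot\beta}\,,\qquad\Delta_\alpha\lambda_{\dot\beta}=\nabla_{\alpha\dot\beta}W\,. \tag{3.4}$$

The fields of section 2 are the $\theta=0$ values of $\Phi$, $\lambda$ and

$$w^{(n)}\equiv\tfrac1{n!}\Delta^{n-2}W\,,\qquad r^{(n)}\equiv\tfrac1{n!}\Delta^{n-1}\rho\,. \tag{3.5}$$

Since $\Delta$ commutes with $\pi^\alpha\nabla_{\alpha\dot\beta}$, we have $\Lambda^{(p)}=\Delta^{p-1}\lambda/p!$. Under (3.2b) we also have $P^{(q)}=\Delta^q\Phi/q!$.

Suppose for the moment that only (3.2c) holds, and define

$$E_k\equiv\Box\rho_k-\lambda_k\wedge\Phi\,,\qquad U_{ij\dot\beta}\equiv\epsilon^{\alpha\beta}\nabla_{\alpha\dot\beta}\nabla_{\beta i}\rho_j+W_{ij}\Phi_{\dot\beta}-\lambda_{i\dot\beta}\rho_j+\lambda_{j\dot\beta}\rho_i\,. \tag{3.6}$$

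Commuting derivatives by (3.1) and (2.2), we get the identities

$$\nabla_{\gamma k}Z_\alpha=\epsilon_{\alpha\gamma}E_k+\nabla_\alpha\wedge Y_{\gamma k}\,, \tag{3.7a}$$

$$\nabla_{\alpha i}Y_{\beta j\dot\beta}+\nabla_{\beta j}Y_{\alpha i\dot\beta}=\epsilon_{\alpha\beta}\,U_{ij\dot\beta}\,. \tag{3.7b}$$

Thus the full set (3.2) implies $E_k\doteq0$, which is (2.7b), and $U_{ij\dot\beta}\doteq0$.

We next show that the last equation gives (2.7c). For a superfield $X$ independent of $\pi$,

$$e^\Delta\nabla_{\alpha\dot\beta}X=\Big(\nabla_{\alpha\dot\beta}+\pi_\alpha\sum_p\Lambda^{(p)}_{\dot\beta}\Big)e^\Delta X\,, \tag{3.8a}$$

$$e^\Delta\Delta_\alpha X=\Big(\Delta_\alpha+\pi_\alpha\sum_pp\,w^{(p)}\Big)e^\Delta X\,, \tag{3.8b}$$

$$\partial_\alpha e^\Delta X=\Big(\Delta_\alpha+\pi_\alpha\sum_pw^{(p)}\Big)e^\Delta X\,. \tag{3.8c}$$

The first two follow from (3.4) by conjugation with $e^\Delta$. The third follows from $\partial_\alpha e^\Delta=\int_0^1du\,e^{u\Delta}\Delta_\alpha e^{(1-u)\Delta}$. The difference of the last two gives $e^\Delta\Delta_\alpha X=\big[\partial_\alpha+\pi_\alpha\sum_p(p-1)w^{(p)}\big]e^\Delta X$.

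Now apply $e^\Delta$ to

$$U_{\dot\beta}\equiv\eta^j\eta^iU_{ij\dot\beta}=\epsilon^{\alpha\beta}\nabla_{\alpha\dot\beta}\Delta_\beta\rho+W\Phi_{\dot\beta}-2\lambda_{\dot\beta}\rho\,. \tag{3.9}$$

We use $e^\Delta\rho=\sum q\,r^{(q)}$, $e^\Delta\lambda=\sum p\,\Lambda^{(p)}$, $e^\Delta W=\sum p(p-1)w^{(p)}$ and $e^\Delta\Phi=\sum P^{(q)}$, together with $\pi^\beta\partial_\beta r^{(q)}=(q-1)r^{(q)}$. The level-$n$ part at $\theta=0$ is

$$\begin{aligned}\big(e^\Delta U_{\dot\beta}\big)^{(n)}&=n\,\epsilon^{\alpha\beta}D_{\alpha\dot\beta}\partial_\beta r^{(n)}+\sum_{p+q=n}\big[(p-1)q-q(q-1)-2pq\big]\Lambda^{(p)}_{\dot\beta}r^{(q)}\\ &\qquad+\sum_{p+q=n}\big[(p-1)q+p(p-1)\big]w^{(p)}P^{(q)}_{\dot\beta}\\ &=n\,\Big(\epsilon^{\alpha\beta}D_{\alpha\dot\beta}\partial_\beta r^{(n)}-J^{(n)}_{\dot\beta}\Big)\,.\end{aligned} \tag{3.10}$$

This proves (2.7c). By the last relation in (3.4), the same steps apply to $(\lambda,W)$ in place of $(\Phi,\rho)$. They then give (2.8), through the replacements $r^{(q)}\to(q+1)w^{(q+1)}$ and $P^{(q)}\to(q+1)\Lambda^{(q+1)}$.

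It remains to derive (2.9). Eq. (2.9a) is (3.2b). By (3.3), $\bar\delta\Delta=\eta^i\bar\zeta_i^{\dot\alpha}\pi^\alpha\nabla_{\alpha\dot\alpha}$, which commutes with $\Delta$. Hence $\bar\delta(\Delta^{n-1}\rho)=n\,\eta^i\bar\zeta_i^{\dot\alpha}\Delta^{n-1}\Phi_{\dot\alpha}$, which gives the first term of (2.9b).

For the $\zeta$-term, (3.2c) gives $\pi^\alpha\nabla_{\alpha k}\rho=\Delta\rho_k$, and so $\partial_kr^{(n+1)}=\Delta^n\rho_k/n!$. Using (3.8c) with $X=\rho$ and with $X=\rho_k$, we find

$$(n+1)\,\partial_\alpha r^{(n+1)}=n\,\Delta_\alpha r^{(n)}+\pi_\alpha\!\!\sum_{p+q=n+1}\!\!q\,w^{(p)}r^{(q)}\,, \tag{3.11a}$$

$$\partial_\alpha\partial_kr^{(n+1)}=\Delta_\alpha\partial_kr^{(n)}+\pi_\alpha\!\!\sum_{p+q=n+1}\!\!w^{(p)}\partial_kr^{(q)}\,. \tag{3.11b}$$

Apply $\partial_k$ to (3.11a), use $[\partial_k,\Delta_\alpha]=\nabla_{\alpha k}$, and subtract $n$ times (3.11b). The result is that $n\nabla_{\alpha k}r^{(n)}$ equals the expression in braces in (2.9b). *(Q.E.D.)*

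## 4. Equivalence of the Two Formulations

We now show that each solution of (2.7) comes from exactly one solution of (3.2). Here $\partial_{\alpha i}\equiv\partial/\partial\theta^{\alpha i}$.

We need one algebraic fact. Let $X_{j_1\cdots j_k}$ $(k\ge1)$ be antisymmetric and homogeneous of degree $d$ in $\theta$. Suppose that $\partial_{\alpha i}X_{j_1\cdots j_k}$ is antisymmetric under $i\leftrightarrow j_1$. Then

$$(\eta^i\pi^\alpha\partial_{\alpha i})^d\,\eta^{j_1}\cdots\eta^{j_k}X_{j_1\cdots j_k}=0\quad\Longrightarrow\quad X=0\,. \tag{4.1}$$

To see this, consider $\partial_{\alpha_1i_1}\cdots\partial_{\alpha_di_d}X_{j_1\cdots j_k}$. Any one derivative can be moved next to $X$, so this tensor is antisymmetric in all its Latin indices. Since the derivatives anticommute, it is symmetric in its Greek indices. Contraction with $\eta$'s and $\pi$'s therefore loses nothing.

**First**, we show that (3.2c) has exactly one solution for arbitrarily prescribed $r^{(1)}(x),\dots,r^{(N)}(x)$.

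For uniqueness, let $\rho_j\ne0$ solve (3.2c), with lowest $\theta$-degree $d$. Its lowest term solves (3.2c) with $\nabla$ replaced by $\partial$. By (4.1), $r^{(d+1)}\neq0$.

For existence, fix a real number $s$, and put $\nabla^s_i\equiv\nabla_{1i}+s\nabla_{2i}$ and $\psi^i\equiv\theta^{2i}-s\theta^{1i}$. For any $v(x)$, define

$$\Xi\equiv\nabla^s_N\cdots\nabla^s_1\big(\theta^{11}\cdots\theta^{1N}\,\psi^{i_1}\cdots\psi^{i_n}\,v\big)\,,\qquad\rho_j\equiv\nabla_{2j}\Xi\,. \tag{4.2}$$

The $\nabla^s_i$ anticommute, so $\nabla_i^s\Xi=0$. Both $\nabla_{2i}\rho_j$ and $\nabla^s_i\rho_j=W_{ij}\Xi$ are then antisymmetric in $i,j$, so (3.2c) holds. Since $\Xi=\psi^{i_1}\cdots\psi^{i_n}v+O(\theta^{n+1})$, this solution has $r^{(q)}=0$ for $q<n$, and

$$r^{(n)}=(\pi^2-s\pi^1)^{n-1}\,\eta^{i_1}\cdots\eta^{i_n}\,v\,. \tag{4.3}$$

For $n$ distinct values of $s$, these powers span the homogeneous polynomials of degree $n-1$ in $\pi$. By adding such solutions for $n=1,\dots,N$ in turn, we match any data.

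**Second**, we extend the given $\Phi_{\dot\beta}(x)$ to a superfield by requiring

$$\theta^{\alpha i}\,Y_{\alpha i\dot\beta}=0\,. \tag{4.4}$$

This fixes $\Phi$ order by order, because $\theta^{\alpha i}\partial_{\alpha i}$ counts the degree. Along the line $\theta^{\alpha i}=u\,\pi^\alpha\eta^i$, the operator $\Delta$ is the covariant $u$-derivative, and (4.4) reads $\Delta\Phi_{\dot\beta}=\pi^\alpha\nabla_{\alpha\dot\beta}\rho$. Thus $P^{(q)}=\Delta^q\Phi/q!$ still holds at $\theta=0$, and (3.10) is valid for these superfields. We claim that

$$\text{(2.7c) at all levels below }n\quad\Longrightarrow\quad Y_{\alpha i\dot\beta}=O(\theta^{n-1})\,. \tag{4.5}$$

Suppose $Y\ne0$, and let $y_{\alpha i}$ be its lowest term, of degree $d$. Eq. (4.4) forces $d\ge1$. By (3.7b), $U_{ij}$ has no terms below degree $d-1$, and its term $u_{ij}$ of that degree obeys

$$\partial_{\alpha i}y_{\beta j}+\partial_{\beta j}y_{\alpha i}=\epsilon_{\alpha\beta}u_{ij}\,. \tag{4.6}$$

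By (4.4), contracting the left side with $\theta^{\alpha i}$ gives $(d+1)y_{\beta j}$. Hence $u_{ij}\ne0$. Differentiating (4.6) and summing cyclically, we get

$$\epsilon_{\alpha\beta}\partial_{\gamma k}u_{ij}+\epsilon_{\beta\gamma}\partial_{\alpha i}u_{jk}+\epsilon_{\gamma\alpha}\partial_{\beta j}u_{ki}=0\,. \tag{4.7}$$

For $\gamma=\alpha\ne\beta$, this says that $\partial_{\alpha k}u_{ij}$ is antisymmetric under $k\leftrightarrow i$. By (4.1), $\Delta^{d-1}U\ne0$ at $\theta=0$. By (3.10), eq. (2.7c) then fails at level $d+1$. This proves (4.5), and shows that $Y=0$ when all of (2.7c) hold.

**Third**, with $Y=0$, eq. (3.7a) becomes the first equation below. Insert it into $\{\nabla_{\delta l},\nabla_{\gamma k}\}Z_\alpha=\epsilon_{\delta\gamma}W_{lk}Z_\alpha$, and choose $\delta=\alpha\neq\gamma$. This gives the second:

$$\nabla_{\gamma k}Z_\alpha=\epsilon_{\alpha\gamma}E_k\,,\qquad\nabla_{\alpha l}E_k=W_{lk}Z_\alpha\,. \tag{4.8}$$

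This homogeneous system determines each order in $\theta$ from the lower ones. At $\theta=0$, both $Z_\alpha$ and $E_k$ vanish by (2.7a) and (2.7b). Hence $Z_\alpha=0$ to all orders. *(Q.E.D.)*

Each step was forced, so the correspondence is one-to-one. It follows that (2.9) preserves (2.7), and closes on shell into translations and gauge transformations. This completes (I).

## 5. Absence of Hidden Constraints

For fixed internal and spectator indices, (2.7c) consists of $2(n-1)$ equations for $n$ unknowns. By (2.2), the operator $\epsilon^{\alpha\beta}D_\alpha\wedge\partial_\beta$ annihilates its left side. For $n\ge3$ it can therefore be solved only if

$$\epsilon^{\alpha\beta}D_\alpha\wedge\partial_\beta J^{(n)}\overset{?}{=}0\,. \tag{5.1}$$

We show that (5.1) follows from the equations at levels below $n$, and that it is also sufficient.

Assume those lower equations, and set $r^{(q)}=0$ for $q\ge n$. Build superfields by the first two steps of section 4, and put $E\equiv\eta^kE_k$ and $Y_\alpha\equiv\eta^iY_{\alpha i}$. Eq. (3.7b) gives $U=\epsilon^{\alpha\beta}\Delta_\alpha Y_\beta$. We then have

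$$\Delta_\gamma Z_\alpha=\epsilon_{\alpha\gamma}E+\nabla_\alpha\wedge Y_\gamma\,, \tag{5.2a}$$

$$\Delta_\alpha E=WZ_\alpha-\lambda\wedge Y_\alpha-\nabla_\alpha\wedge U\,, \tag{5.2b}$$

$$\epsilon^{\alpha\beta}\nabla_\alpha\wedge\Delta_\beta U=WE+2\lambda\wedge U-\epsilon^{\alpha\beta}\Delta_\alpha\big(WZ_\beta-\lambda\wedge Y_\beta\big)\,. \tag{5.2c}$$

The first is (3.7a). The second follows by applying $\epsilon^{\beta\gamma}\Delta_\beta$ to the first and using (3.4). The third follows by applying $\epsilon^{\beta\alpha}\Delta_\beta$ to the second.

Consider any string of operators $\Delta_\alpha$ and $\nabla_{\alpha\dot\alpha}$ acting on $Z$, $E$, $Y$ or $U$, with total level below $n$. Every such expression vanishes at $\theta=0$. For $Y$ and $U$, this follows from (4.5). For $Z$ and $E$, it follows by induction on the number of $\Delta$'s. The case with none is (2.7a) and (2.7b), while (3.4), (5.2a) and (5.2b) lower their number.

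Now apply $e^\Delta$ to (5.2c), and take the level-$n$ part at $\theta=0$. Each term on the right has a YM factor of positive level multiplying an expression of the type just considered, so it vanishes. By (3.8) and (3.10), the left side is $-n\,\epsilon^{\alpha\beta}D_\alpha\wedge\partial_\beta J^{(n)}$. This proves (5.1).

For sufficiency, expand

$$r^{(n)}=\sum_{k=0}^{n-1}\frac{(\pi^1)^{n-1-k}(\pi^2)^k}{(n-1-k)!\,k!}\,f_k\,,\qquad J^{(n)}_{\dot\beta}=\sum_{k=0}^{n-2}\frac{(\pi^1)^{n-2-k}(\pi^2)^k}{(n-2-k)!\,k!}\,j_{k\dot\beta}\,. \tag{5.3}$$

Then (5.1) reads $D_1\wedge j_{k+1}=D_2\wedge j_k$, while (2.7c) reads

$$D_{1\dot\beta}f_{k+1}\doteq D_{2\dot\beta}f_k+j_{k\dot\beta}\qquad(0\le k\le n-2)\,. \tag{5.4}$$

The operators $D_{1\dot1}$ and $D_{1\dot2}$ commute. By the Frobenius theorem, (5.4) can be solved locally for $f_{k+1}$ if and only if

$$\Box f_k+D_1\wedge j_k=0\,. \tag{5.5}$$

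For $k=0$ this is a wave equation for $f_0$, which has local solutions by the Cauchy-Kovalevskaya theorem. Suppose (5.4) has been solved for some $k\le n-3$. Applying $D_2\wedge$ to it gives $-\Box f_{k+1}=D_2\wedge j_k=D_1\wedge j_{k+1}$, which is (5.5) for $k+1$. All the $f_k$ are thus found in turn.

The same argument covers $n=2$, where (5.1) is empty. At level 1, eq. (2.7b) is itself a wave equation. This proves (II). *(Q.E.D.)*

## 6. Lax Representation and General Solution

In [6], two flows of generalized KdV equations were embedded in a reduction of (1.3). Every such flow is known to be a reduction of pure SDYM theory [16]. Here we show that the unreduced tensor system is itself integrable.

With a spectral parameter $s$, put $\nabla^s_A\equiv\nabla_{1A}+s\nabla_{2A}$ and $\partial^s_A\equiv\partial_{1A}+s\partial_{2A}$. Regard $\Phi_{A\dot\gamma}$ as a matrix with two columns labelled by $\dot\gamma$, and define

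$$L_A(s)\equiv\begin{pmatrix}\nabla^s_A&-\Phi_A\\0&\partial^s_A\end{pmatrix}. \tag{6.1}$$

Require $[L_A(s),L_B(s)\}=0$ for all $s$. The upper-left block is (3.1) in the representation $R$. The upper-right block is (3.2), with $\alpha=1$ at order $s^0$ and $\alpha=2$ at order $s$. In particular, $L_{\dot1}$ and $L_{\dot2}$ form a Lax pair for the bosonic system (1.3). Equivalently, in a given background, (3.2) is the compatibility condition of

$$\nabla^s_A\Psi=\Phi_A\,. \tag{6.2}$$

Take an analytic background near $z=0$, and complexify. Let $h(z,s)$ be the matrix solution of $\nabla^s_Ah=0$ with $h=1$ on $z^{1A}=0$. It exists by the Frobenius theorem, and is holomorphic for $|s|<2$ and small $z$. The general local analytic solution of (3.2) is

$$\Phi_{A\dot\gamma}=\frac1{2\pi i}\oint_{|s|=1}\frac{ds}{s}\;\nabla_{1A}\Big[h(z,s)\,f_{\dot\gamma}\big(z^{2B}-s\,z^{1B},\,s\big)\Big]\,, \tag{6.3}$$

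where $f_{\dot\gamma}$ is an arbitrary $R$-valued holomorphic function, defined for $s$ near the unit circle.

To prove this, note that $\Xi=hf$ is the general solution of $\nabla^s_A\Xi=0$. The integrand obeys (3.2) for $\alpha=1$, because the $\nabla_{1A}$ (anti)commute. It obeys (3.2) for $\alpha=2$ as well, because $\nabla_{1A}\Xi=-s\nabla_{2A}\Xi$.

Conversely, let $\Phi_A$ solve (3.2). Let $\Psi^+$ solve (6.2) for $|s|<2$, with zero data on $z^{1A}=0$. Let $\Psi^-$ solve it for $|s|>1/2$, with zero data on $z^{2A}=0$. Dividing (6.2) by $s$ shows that $\Psi^-=O(1/s)$. The difference $\Psi^+-\Psi^-$ solves the homogeneous system, so it has the form $hf$. For this $f$, the integral (6.3) equals $\nabla_{1A}\Psi^+|_{s=0}=\Phi_A$. *(Q.E.D.)*

Since (3.2) is linear with real coefficients, the real solutions are the real parts of (6.3).

## 7. Minimality of the Multiplet

Switch off the background, and consider plane waves with non-zero null momentum. By a Lorentz transformation we may take $p_{1\dot1}$ to be the only non-zero component. Then (2.7) reduces to

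$$\Phi_{\dot2\dot\gamma}=0\,,\qquad r^{(n)}_{\dot\gamma}\propto(\pi^1)^{n-1}\,. \tag{7.1}$$

Level $n$ therefore has $2\binom Nn$ states per gauge index, with helicities $1-n/2$ and $-n/2$. The total is $2^N$ bosons and $2^N$ fermions.

This is twice the size of an irreducible massless multiplet, but the doubling cannot be avoided. Let $M$ be the Lorentz generator acting on dotted indices by $X_{\dot1}\to X_{\dot2}$, $X_{\dot2}\to0$. It leaves the momentum fixed. The two level-0 amplitudes are $\Phi_{\dot1\dot1}$ and $\Phi_{\dot1\dot2}=2m\varphi$, and $M$ acts on them as

$$\Phi_{\dot1\dot1}\to\Phi_{\dot1\dot2}\,,\qquad\Phi_{\dot1\dot2}\to0\,. \tag{7.2}$$

Let $S$ be the space of states at this momentum in any finite $N$-extended multiplet without central charges that contains these two states.²⁾ The charges $Q_{1i}$ and $\bar Q^j_{\dot1}$ generate a Clifford algebra whose irreducible module has dimension $2^N$. Hence $\dim S$ is a multiple of $2^N$.

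Suppose that $\dim S=2^N$. Each $\bar Q^j_{\dot2}$ anticommutes with all $2N$ Clifford generators, so by Schur's lemma it is proportional to the chirality operator. But $\bar Q^j_{\dot2}$ is odd and that operator is even, so $\bar Q^j_{\dot2}=0$ on $S$. Now $[M,Q_{1i}]=0$ and $[M,\bar Q^j_{\dot1}]\propto\bar Q^j_{\dot2}=0$. By Schur's lemma again, $M$ is a multiple of the identity, which contradicts (7.2). Therefore $\dim S\ge2^{N+1}$. *(Q.E.D.)*

²⁾ The gauge group commutes with all the operators used here. Counting per gauge index means working in the multiplicity space of an irreducible representation.

## 8. Covariant Action for $N=2$

The helicities in section 7 are symmetric under a change of sign only for $N=2$. In this case the multiplet can supply its own Lagrange multiplier. We write $T\equiv W_{12}$ and $r^{(2)}=\eta^2\eta^1\pi^\alpha K_\alpha$, so that $K_{\alpha\dot\gamma}$ is a vector. In this section, numerical subscripts on $\rho$ and $\lambda$ are values of $i$.

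Let $R$ have an invariant symplectic form $\Omega$. One example is the doublet of $SL(2,\mathbb R)$. Another is $R_0\oplus R_0^*$ for any $R_0$, including the adjoint. The pairing $\langle X,Y\rangle\equiv\epsilon^{\dot\gamma\dot\delta}\,\Omega(X_{\dot\gamma},Y_{\dot\delta})$ is symmetric on bosons and antisymmetric on fermions, and the gauge generators are skew with respect to it.

The self-duality of $H$ only fixes the anti-self-dual part of $B$ algebraically. We solve it, and take $\Phi$ as an independent variable. Our lagrangian is

$$\mathcal L=\epsilon^{\dot\alpha\dot\beta}\Big\langle\Phi_{\dot\alpha}\,,\;\epsilon^{\alpha\beta}D_{\alpha\dot\beta}K_\beta+\tfrac12T\Phi_{\dot\beta}-\lambda_{1\dot\beta}\rho_2+\lambda_{2\dot\beta}\rho_1\Big\rangle+\langle\rho_1,\Box\rho_2\rangle\,. \tag{8.1}$$

Let $\simeq$ denote equality up to a total divergence. Varying the tensor sector gives

$$\delta\mathcal L\simeq\epsilon^{\dot\alpha\dot\beta}\langle\delta\Phi_{\dot\alpha},U_{12\dot\beta}\rangle+\langle\delta\rho_1,E_2\rangle-\langle\delta\rho_2,E_1\rangle+\epsilon^{\alpha\beta}\langle Z_\alpha,\delta K_\beta\rangle\,. \tag{8.2}$$

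The field equations are thus exactly (2.7). By (2.4), the $K$-term is, up to a divergence,

$$m\,\Omega\big(K^\mu,\;D_\mu\varphi-\tfrac16\epsilon_\mu{}^{\nu\rho\sigma}G_{\nu\rho\sigma}\big)\,. \tag{8.3}$$

The action has an $SL(2)$ symmetry on the index $i$. It is therefore enough to check supersymmetry for $\zeta^\alpha\equiv\zeta^{\alpha1}$ and $\bar\zeta^{\dot\alpha}\equiv\bar\zeta_1^{\dot\alpha}$. From (2.9), (3.1) and (3.3), the rules are

$$\begin{aligned}&\delta\Phi_{\dot\beta}=\zeta^\alpha D_{\alpha\dot\beta}\rho_1\,,\quad\delta\rho_1=\bar\zeta^{\dot\alpha}\Phi_{\dot\alpha}\,,\quad\delta\rho_2=\zeta^\alpha K_\alpha\,,\quad\delta K_\beta=-\zeta_\beta T\rho_1+\bar\zeta^{\dot\alpha}D_{\beta\dot\alpha}\rho_2\,,\\ &\delta A_{\beta\dot\beta}=\zeta_\beta\lambda_{1\dot\beta}\,,\quad\delta\lambda_{1\dot\beta}=\bar\zeta^{\dot\alpha}F_{\dot\alpha\dot\beta}\,,\quad\delta\lambda_{2\dot\beta}=\zeta^\alpha D_{\alpha\dot\beta}T\,,\quad\delta T=\bar\zeta^{\dot\alpha}\lambda_{2\dot\alpha}\,.\end{aligned} \tag{8.4}$$

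The variation of (8.1) splits into seven sectors:

$$\zeta^\gamma\epsilon^{\dot\alpha\dot\beta}\epsilon^{\alpha\beta}\langle D_{\gamma\dot\alpha}\rho_1,D_{\alpha\dot\beta}K_\beta\rangle-\zeta^\alpha\langle\rho_1,\Box K_\alpha\rangle\simeq0\,, \tag{8.5a}$$

$$\epsilon^{\dot\alpha\dot\beta}\big\langle\Phi_{\dot\alpha},\,(\epsilon^{\alpha\beta}\zeta_\alpha+\zeta^\beta)\lambda_{1\dot\beta}K_\beta\big\rangle=0\,, \tag{8.5b}$$

$$\zeta^\alpha\epsilon^{\dot\alpha\dot\beta}\big\langle\Phi_{\dot\alpha},\,-D_{\alpha\dot\beta}(T\rho_1)+TD_{\alpha\dot\beta}\rho_1+(D_{\alpha\dot\beta}T)\rho_1\big\rangle=0\,, \tag{8.5c}$$

$$-\zeta^\alpha\epsilon^{\dot\alpha\dot\beta}\big[\langle D_{\alpha\dot\alpha}\rho_1,\lambda_{1\dot\beta}\rho_2\rangle+\langle\rho_1,D_{\alpha\dot\alpha}(\lambda_{1\dot\beta}\rho_2)\rangle\big]\simeq0\,, \tag{8.5d}$$

$$\zeta^\alpha\epsilon^{\dot\alpha\dot\beta}\langle D_{\alpha\dot\alpha}\rho_1,\lambda_{2\dot\beta}\rho_1\rangle\simeq-\tfrac12\zeta^\alpha\langle\rho_1,(D_\alpha\wedge\lambda_2)\rho_1\rangle=0\,, \tag{8.5e}$$

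$$\bar\zeta^{\dot\gamma}\Big[\epsilon^{\dot\alpha\dot\beta}\big\langle\Phi_{\dot\alpha},(\epsilon^{\alpha\beta}D_{\alpha\dot\beta}D_{\beta\dot\gamma}-F_{\dot\beta\dot\gamma})\rho_2\big\rangle+\langle\Phi_{\dot\gamma},\Box\rho_2\rangle\Big]=0\,, \tag{8.5f}$$

$$\bar\zeta^{\dot\gamma}\epsilon^{\dot\alpha\dot\beta}\big\langle\Phi_{\dot\alpha},\,\tfrac12\lambda_{2\dot\gamma}\Phi_{\dot\beta}-\lambda_{2\dot\beta}\Phi_{\dot\gamma}\big\rangle=0\,. \tag{8.5g}$$

Eqs. (8.5a) and (8.5f) use (2.2). In (8.5d) we used $(\delta\Box)\rho_2=\zeta^\alpha D_\alpha\wedge(\lambda_1\rho_2)$, which holds because $D_\alpha\wedge\lambda_1=0$. Eq. (8.5g) holds because $\langle\Phi_{\dot\alpha},\lambda_{2\dot\beta}\Phi_{\dot\gamma}\rangle$ is antisymmetric in $\dot\alpha,\dot\gamma$. No field equation of the tensor sector has been used, so (V) is proved. *(Q.E.D.)*

The YM multiplet can be made dynamical as in [8], by adding Lagrange multipliers for its three field equations. These equations transform into one another. Away from a background, the variation of (8.1) is linear in the anti-self-dual part of $F$ and in $D_\alpha\wedge\lambda_i$. It is therefore cancelled by extra terms in the transformations of the multipliers, and the total action is again $N=2$ supersymmetric.

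## 9. Concluding Remarks

We have extended the self-dual non-Abelian tensor multiplet of [6] from $N=1$ to every $N$, without changing its duality relations. The extension has the smallest possible number of states, and its higher-spin equations never restrict the original fields. We have also shown that the system is integrable before any dimensional reduction. For $N=2$ and a symplectic representation, we have obtained a covariant action, which the $N=1$ system lacked.

The construction has three limitations. First, the supersymmetry algebra closes on shell, and we have not sought auxiliary fields. Second, the existence results (II) and (III) are local and assume analyticity. Third, as in [6], the tensor sector enters its equations linearly. It acts as a source only for the YM multipliers of section 8.

Two questions are left open. One is the coupling to self-dual supergravity, where the spectator index would feel the curvature. The other is the generalization to reduced holonomy in seven and eight dimensions proposed in [6], where the two-component argument of section 2 is not available.
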